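\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tB}{\tilde B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\avg}{avg}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy spaces on the real hyperbolic ball]{Hardy spaces on the real hyperbolic ball\\ A short proof of the Grellier--Jaming theorem}
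\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grellier and Jaming that describes the Hardy spaces of hyperbolic harmonic functions by boundary distributions, maximal functions, area integrals and $g$-functions. One direction comes from an explicit subharmonic function, the other from an integration by parts along radii. The atomic decomposition is obtained on the way, and the Euclidean $H^p$ theory is not used.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the Hardy spaces $\hh^p$ of functions that are harmonic for the hyperbolic metric of the unit ball of $\mathbb{R}^n$, $n\ge3$. Grellier and Jaming \cite[Theorem A]{GJ} showed that they have the characterizations found by Fefferman and Stein \cite{FS} in the Euclidean half-space. Our purpose is to prove that theorem, in full, by simpler means. The further results of \cite{GJ}, on Hardy--Sobolev and Lipschitz spaces, are not revisited.

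The proof in \cite{GJ}, the only one of the complete statement that we know of, takes the description of boundary values from Jaming \cite{Ja}, who derives it from the atomic theory of Euclidean harmonic functions. The area integral is then treated by Green's formula on sawtooth regions and by two distribution function inequalities, and the $g$-function by a Hilbert space valued version of the result. Since dilations destroy hyperbolic harmonicity, this requires a family of auxiliary laplacians, with uniform upper and lower bounds for their Poisson kernels. The radial derivative $Nu$ requires an elliptic equation of order four and Hardy type inequalities in cones.

None of these steps appears below. In each direction we raise the functional that is known to be in $L^p$ to the power $p/2$, take the Poisson integral $h$ of this $L^2$ function, and use $h^{-a}$ as a weight, where $a=\frac4p-2$. When the functional is the maximal function,
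$$u^2h^{-a}+2a^2h^2$$
is subharmonic, and Green's formula on concentric balls bounds all the square functions at once. When it is the radial $g$-function, H\"older's inequality gives a weighted $L^2$ bound for $Nu$ and its derivatives. We then write the boundary value of $u$ as a radial integral of a tangential \emph{differential} operator applied to $Nu$. Cutting this integral along the level sets of $h$ produces atoms, whose supports and vanishing moments can be read off the formula.

Several ideas are borrowed. The use of the power $p/2$ is from \cite{FS}. Our subharmonic function plays the part of $u^p$ in the classical treatment of $1<p\le2$ \cite[Chapter IV]{St}, and smooth auxiliary functions have replaced sawtooth regions before, as in Merryfield \cite{Me}. Weights of this kind are familiar for martingales \cite{Ga} and in the factorization of tent spaces \cite{CV}. That $Nu$ is an eigenfunction of the invariant laplacian was noticed, for another purpose, in \cite[remarks after Corollary 7]{Ja}. Obtaining atoms by cutting a reproducing formula goes back to Calder\'on \cite{Ca}; see also \cite{CMS,Wi}. For Euclidean Poisson integrals on the sphere, Chen, Fan, Lin and Wang \cite{CFLW} have recently recovered Colzani's decomposition \cite{Co} in this way, through tent spaces. They estimate the maximal function by the area integral with the help of the wave equation and of spectral multiplier bounds.

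Section 2 fixes the notation and states the theorem. Section 3 collects four elementary lemmas, and Section 4 contains the proof.

\section{Setting and statement of the result}

\subsection{The invariant laplacian and its Poisson kernel}
Let $\B$ be the unit ball of $\mathbb{R}^n$, $n\ge 3$, let $\sigma$ be the normalized surface measure on $\Sp$, and let $N=\sum x_i\partial/\partial x_i$. A function $u$ on $\B$ is \emph{$\hh$-harmonic} when $Du=0$, where
$$D=(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)N=(1-|x|^2)^n\operatorname{div}\bigl((1-|x|^2)^{2-n}\nabla\bigr).$$
It is enough to consider real functions. By the divergence theorem, every $\Psi\in C^2(\B)$ satisfies Green's formula
\begin{equation}\label{green}
\frac{d}{dr}\int_{\Sp}\Psi(r\zeta)\,d\sigma(\zeta)=c_n\frac{(1-r^2)^{n-2}}{r^{n-1}}\int_{|x|<r}\frac{D\Psi(x)}{(1-|x|^2)^n}\,dx .
\end{equation}
In the coordinates $x=e^{-t}\zeta$ we have $N=-\partial_t$ and
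\begin{equation}\label{polar}
D=4\sinh^2t\,\bigl(\partial_t^2-(n-2)\coth t\,\partial_t+\Delta_\sigma\bigr).
\end{equation}
Here $-\Delta_\sigma$ multiplies spherical harmonics of degree $l$ by $\lambda_l=l(l+n-2)$.

\begin{notation}
We fix $0<\alpha<1$ and $0<p<\infty$. Constants $C$ may depend on fixed parameters, but not on $u$. We put $\delta(x)=1-|x|$ and $B_x=B(x,\delta(x)/2)$. A \emph{cap} is a set $\tB(\xi,\rho)=B(\xi,\rho)\cap\Sp$. We write $cB$ for the concentric dilate of a ball or cap, and $\avg_B$ for the mean over $B$. The interior of the convex hull of $B(0,\alpha)\cup\{\zeta\}$ is denoted by $\cA_\alpha(\zeta)$. It is contained in
$$\Gamma(\zeta)=\Bigl\{x\in\B:\ |x-\zeta|<\tfrac{3}{1-\alpha}\,\delta(x)\Bigr\},\qquad\text{and we set}\quad h^*(\zeta)=\sup_{\Gamma(\zeta)}|h|.$$
\end{notation}

The Poisson integral of a distribution $f$ on $\Sp$ is
$$\PP[f](x)=\scal{f,\PP(x,\cdot)},\qquad \PP(x,\xi)=\left(\frac{1-|x|^2}{|x-\xi|^2}\right)^{n-1}.$$
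It is $\hh$-harmonic, and $\PP[1]=1$ (see \cite{Sto}). The kernel is a rotation invariant approximate identity, so $f$ is the \emph{boundary distribution} of $\PP[f]$, that is, the limit of $\PP[f](r\,\cdot)$ in the sense of distributions as $r\to1$. Since $\PP(x,\xi)\le C\delta(x)|x-\xi|^{-n}$, the Hardy--Littlewood maximal theorem gives
\begin{equation}\label{HL}
\norm{\PP[f]^*}_q\le C\norm{f}_q,\qquad 1<q<\infty .
\end{equation}

\subsection{Hardy spaces}
For $\zeta\in\Sp$ put
\begin{gather*}
\mm[u](\zeta)=\sup_{0<r<1}|u(r\zeta)|,\qquad \mm_\alpha[u](\zeta)=\sup_{\cA_\alpha(\zeta)}|u|,\\
S_\alpha[u](\zeta)^2=\int_{\cA_\alpha(\zeta)}\frac{|\nabla u(x)|^2\,dx}{(1-|x|^2)^{n-2}},\qquad
g[u](\zeta)^2=\int_0^1|\nabla u(r\zeta)|^2(1-r^2)\,dr .
\end{gather*}
Replacing $\nabla u$ by $Nu$ defines $S_\alpha^N[u]$ and $g^N[u]$. The space $\hh^p$ consists of the $\hh$-harmonic functions with $\mm[u]\in L^p(\Sp)$.

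For $p>1$ let $H^p(\Sp)=L^p(\Sp)$. For $p\le1$ we follow \cite{Ja} and fix an integer $k>(n-1)(\frac1p-1)$.

\begin{definition}
An \emph{atom} is either the constant $1$, or a function $b$ vanishing outside a cap $\tB$ of radius $\rho\le2$ such that $|b|\le\sigma(\tB)^{-1/p}$ and
\begin{equation}\label{atom}
|\scal{b,\Phi}|\le\rho^k\sigma(\tB)^{1-\frac1p}\max_{1\le m\le k}\,\sup_{\tB}|\nabla^m\Phi|\qquad\text{for all }\Phi\in C^\infty(\Sp).
\end{equation}
The space $H^p(\Sp)$ consists of the sums $f=\sum c_ib_i$, where the $b_i$ are atoms and $\sum|c_i|^p<\infty$. The infimum of $\sum|c_i|^p$ is $\norm{f}_{H^p}^p$.
\end{definition}

By \eqref{atom}, such sums converge as distributions. Subtracting the mean shows that $\norm{f}_{H^p}\le C\norm{f}_\infty$. Let $\cP_k$ be the space of polynomials of degree at most $k$, restricted to $\Sp$. By Taylor's formula, \eqref{atom} holds up to a constant whenever $b$ has the required support and size and is orthogonal to $\cP_k$.

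\begin{thmA}[Grellier--Jaming]
Let $0<\alpha<1$, $0<p<2$, and let $u$ be $\hh$-harmonic. Then each of these conditions implies all the others:
\begin{enumerate}
\item $u\in\hh^p$;
\item $u$ has a boundary distribution $f\in H^p(\Sp)$;
\item $\mm_\alpha[u]\in L^p(\Sp)$;
\item $S_\alpha[u]\in L^p(\Sp)$;
\item $S_\alpha^N[u]\in L^p(\Sp)$;
\item $g[u]\in L^p(\Sp)$;
\item $g^N[u]\in L^p(\Sp)$.
\end{enumerate}
Conditions $(1)$, $(2)$, $(3)$ are equivalent for all $0<p<\infty$. The corresponding quasi-norms are comparable, once $|u(0)|$ is added in $(4)$--$(7)$.
\end{thmA}

\begin{remark}
Since $(1)$ does not involve $\alpha$, it makes no difference whether $(3)$--$(5)$ are required for one aperture or for all. Also, the decomposition we construct consists of one bounded function and of atoms orthogonal to $\cP_k$. So the proof applies as well if $H^p(\Sp)$ is defined by exact vanishing moments, as in \cite{Co}.
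\end{remark}

\section{Preliminary lemmas}

\subsection{Mean value inequalities}

\begin{lemma}\label{mean}
Let $0<\eps\le1$, $s>0$ and $m\in\mathbb{N}$. If $u$ is $\hh$-harmonic and $v$ is $u$ or $Nu$, then
$$\sup_{\frac\eps2B_x}|\nabla^mv|\le C\delta(x)^{-m}\bigl(\avg_{\eps B_x}|v|^s\bigr)^{1/s},\qquad x\in\B .$$
\end{lemma}

\begin{proof}
Differentiating $u_{tt}-(n-2)\coth t\,u_t+\Delta_\sigma u=0$ in $t$ and using \eqref{polar} gives
$$DNu=-4(n-2)Nu .$$
Rescale $\eps B_x$ to the unit ball. In both cases $v$ then solves an equation $\Delta v+\scal{b,\nabla v}+cv=0$ whose coefficients are bounded, with each of their derivatives, uniformly in $x$. For such equations, interior regularity and the local maximum principle \cite[Chapter 6 and Theorem 9.20]{GT} give
\[
\sup_{B(0,1/2)}|\nabla^mv|\le C\sup_{B(0,3/4)}|v|\le C\norm{v}_{L^s(B(0,1))}.\qedhere
\]
\end{proof}

We extend functions $\phi$ on $\Sp$ to $\B\setminus\{0\}$ by $\phi(r\zeta)=\phi(\zeta)$.

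\begin{lemma}\label{major}
If $\phi\ge0$ is integrable on $\Sp$, then $\avg_{B_x}\phi\le C\,\PP[\phi](x)$.
\end{lemma}

\begin{proof}
If $r\zeta\in B_x$, then $|r-|x||<\delta(x)/2$ and $|\zeta-x|<2\delta(x)$, so that $\PP(x,\zeta)\ge(4\delta(x))^{1-n}$. Now integrate in polar coordinates.
\end{proof}

\subsection{Boundary values}
For a spherical harmonic $Y$ of degree $l$, put $u_Y(t)=\scal{u(e^{-t}\,\cdot),Y}$. If $u$ is $\hh$-harmonic, \eqref{polar} gives
\begin{equation}\label{ode}
u_Y''=(n-2)\coth t\;u_Y'+\lambda_lu_Y .
\end{equation}

\begin{lemma}\label{bdry}
Let $u$ be $\hh$-harmonic. Then $u_Y'$ is bounded near $0$, so the limit $u_Y(0)$ exists. If a distribution $f$ satisfies $\scal{f,Y}=u_Y(0)$ for every $Y$, then $u=\PP[f]$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $e^{(\lambda_l+1)t}\bigl(u_Y^2+(u_Y')^2\bigr)$ is non-decreasing, which proves the first assertion. For the second, subtract $\PP[f]$, so that $u_Y(0)=0$ for every $Y$. If $l=0$, then $u_Y$ is constant by \eqref{green}. If $l\ge1$, then $u_Y(t)\to u(0)\scal{1,Y}=0$ as $t\to\infty$, and \eqref{ode} excludes a positive maximum or a negative minimum. So every $u_Y$ vanishes, and $u=0$.
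\end{proof}

\subsection{Square integrable atoms}
The next lemma is the familiar fact that atoms may be normalized in $L^2$ (compare \cite{CW,Co}). We recall the argument for completeness.

\begin{lemma}\label{L2atom}
Let $p\le1$. If $b\in L^2(\Sp)$ vanishes outside a cap $\tB$ and is orthogonal to $\cP_k$, then $\norm{b}_{H^p}^p\le C\norm{b}_2^p\,\sigma(\tB)^{1-p/2}$.
\end{lemma}

\begin{proof}
Call \emph{cubes} the sphere itself and the radial projections of the dyadic subcubes of the faces of $[-1,1]^n$. For every cube $I$ and $P\in\cP_k$ we have $\sup_I|P|^2\le C\avg_I|P|^2$. Indeed, in stereographic coordinates $y$, the function $(1+|y|^2)^kP$ is a polynomial of degree at most $2k$, and for these the inequality follows by scaling. Let $P_I$ be the orthogonal projection of $b$ on $\cP_k$ in $L^2(I)$.

Normalize $\norm{b}_2^2=\sigma(\tB)$. For $j\ge0$ let $\cI_j$ be the family of maximal cubes with $\avg_I|b|^2>4^j$, and let $b_j=\sum_{I\in\cI_j}(b-P_I)\one_I$. These cubes have total measure at most $4^{-j}\sigma(\tB)$, so $b_j\to0$ in $L^2$. By maximality, $|b-b_j|\le C2^j$ almost everywhere. Each term of
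$$b=(b-b_0)+\sum_{j\ge0}\sum_{I\in\cI_j}(b_j-b_{j+1})\one_I$$
is orthogonal to $\cP_k$. The first is bounded by $C$ and vanishes outside $C\tB$; the others are bounded by $C2^j$. Hence $\norm{b}_{H^p}^p\le C\sum_{j\ge0}2^{jp}4^{-j}\sigma(\tB)\le C\sigma(\tB)$.
\end{proof}

\section{Characterization of $\hh^p$ by maximal functions, square functions and atoms}

{\sl The two substantial steps are that $(1)$ implies $(3)$, $(4)$, $(6)$, and that $(7)$ implies $(2)$.}

When $p<2$ we put $a=\frac4p-2>0$. For non-negative functions $H$ and $W$ on any measure space, H\"older's inequality reads
\begin{equation}\label{holder}
\int(H^aW)^{p/2}\le\Bigl(\int H^2\Bigr)^{1-p/2}\Bigl(\int W\Bigr)^{p/2}.
\end{equation}

\subsection{Estimates by the radial maximal function}

\begin{proposition}\label{direct}
Let $u\in\hh^p$. Then $\norm{\mm_\alpha[u]}_p\le C\norm{\mm[u]}_p$. If $p<2$, the same bound holds for $S_\alpha[u]$ and $g[u]$.
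\end{proposition}

\begin{proof}
Normalize $\norm{\mm[u]}_p=1$ and let $h=C_0\,\PP\bigl[\mm[u]^{p/2}\bigr]>0$. For a suitable constant $C_0$, Lemma \ref{mean} with $s=p/2$, Lemma \ref{major} and \eqref{HL} give
$$|u|\le h^{2/p},\qquad \norm{h^*}_2\le C .$$
This proves the first assertion.

Now let $p<2$ and $\Psi=u^2h^{-a}+2a^2h^2$. Since $|u|\le h^{1+a/2}$, we have $0\le\Psi\le Ch^2$. Since $Du=Dh=0$,
\begin{align*}
\frac{D\Psi}{(1-|x|^2)^2}&=2h^{-a}|\nabla u|^2-4a\,uh^{-a-1}\scal{\nabla u,\nabla h}+\bigl(a(a+1)u^2h^{-a-2}+4a^2\bigr)|\nabla h|^2\\
&\ge h^{-a}|\nabla u|^2+\bigl(h^{-a/2}|\nabla u|-2a|\nabla h|\bigr)^2 .
\end{align*}
Integrate \eqref{green} over $0<r<1$. The spherical means of $\Psi$ lie between $0$ and $C\norm{h^*}_2^2$, and $\int_{|x|}^1(1-r^2)^{n-2}r^{1-n}dr\ge\delta(x)^{n-1}/(n-1)$. Therefore
\begin{equation}\label{energy}
\int_{\B}|\nabla u|^2h^{-a}\,\delta\,dx\le C .
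\end{equation}

Let $W(\zeta)$ be the integral defining $S_\alpha[u](\zeta)^2$, with the factor $h^{-a}$ inserted. Then $S_\alpha[u]^2\le(h^*)^aW$. As $\sigma\{\zeta:x\in\cA_\alpha(\zeta)\}\le C\delta(x)^{n-1}$, Fubini's theorem and \eqref{energy} give $\int W\,d\sigma\le C$. So $\norm{S_\alpha[u]}_p\le C$ by \eqref{holder}. The same argument, in polar coordinates, bounds the part $r>\frac12$ of $g[u]$. Finally $|u|\le h^{2/p}\le C$ on $B(0,\frac34)$, so $|\nabla u|\le C$ on $B(0,\frac12)$ by Lemma \ref{mean}.
\end{proof}

\subsection{A local reproducing formula}
Fix an integer $K\ge n/p$, with $K\ge k$ if $p\le1$, and put
$$Q(\lambda)=\prod_{m=0}^K(\lambda-\lambda_m),\qquad \cQ=Q(-\Delta_\sigma).$$
Thus $\cQ$ is a symmetric differential operator on $\Sp$ that annihilates $\cP_K$.

\begin{lemma}\label{repro}
There are $w,\eta\in C_c^\infty(-1,1)$, with $|w(t)|\le Ct^{2K+2}$ and $\eta=1$ near $0$, such that for every $\hh$-harmonic $u$ and every spherical harmonic $Y$,
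\begin{equation}\label{formula}
u_Y(0)=\scal{f_0,Y}+\int_0^1w(t)\scal{Nu(e^{-t}\,\cdot),\cQ Y}dt,
\end{equation}
where $f_0(\zeta)=-\int_0^1\eta'(t)u(e^{-t}\zeta)\,dt$.
\end{lemma}

\begin{proof}
The operator $T=\partial_t^2+(n-2)\coth t\,\partial_t$ preserves smooth even functions. For $\gamma=\cosh t-1$ we have $(\gamma')^2=\gamma(\gamma+2)$ and $T\gamma=(n-1)(\gamma+1)$, whence
$$(T-\lambda_m)\gamma^m=m(2m+n-3)\gamma^{m-1}.$$
The smooth even function
$$w_0(t)=\int_0^t(\sinh\rho)^{2-n}\int_0^\rho\gamma(\tau)^K(\sinh\tau)^{n-2}\,d\tau\,d\rho$$
is $O(t^{2K+2})$ at $0$ and satisfies $Tw_0=\gamma^K$. Hence $Q(T)w_0$ is a positive constant $c$. Let $w\in C_c^\infty(-1,1)$ be even and equal to $w_0/c$ near $0$, and let $\eta=Q(T)w$.

Let $Y$ have degree $l$. For an even $\psi\in C_c^\infty(-1,1)$, \eqref{ode} gives
$$(\psi'u_Y'-\lambda_l\psi u_Y)'=(T\psi-\lambda_l\psi)\,u_Y' .$$
If $\psi(0)=0$, it follows by Lemma \ref{bdry} that $\int_0^1(T\psi)u_Y'=\lambda_l\int_0^1\psi u_Y'$. This applies to $\psi=w,Tw,\dots,T^Kw$. Consequently
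$$Q(\lambda_l)\int_0^1wu_Y'\,dt=\int_0^1\eta u_Y'\,dt=-u_Y(0)-\int_0^1\eta'u_Y\,dt ,$$
which is \eqref{formula} because $N=-\partial_t$.
\end{proof}

We now cut the integral in \eqref{formula} into pieces. Identify $(t,\xi)\in\Omega=(0,1)\times\Sp$ with $x=e^{-t}\xi$, and note that $t/2\le\delta(x)\le t$. Choose a smooth radial $\theta\ge0$ supported in $B(0,\frac18)$, with $\theta(0)>0$. For a Borel set $E\subset\Omega$, let
$$\chi_E(t,\zeta)=c_t\int_{\Sp}\one_E(t,\xi)\,\theta\Bigl(\frac{\zeta-\xi}{t}\Bigr)d\sigma(\xi),$$
where $c_t\le Ct^{1-n}$ is chosen so that $\chi_\Omega=1$. A countable partition of $\Omega$ thus gives a partition of unity. For $u$ $\hh$-harmonic and $s>0$ fixed, put
$$V(x)=\bigl(\avg_{B_x}|Nu|^s\bigr)^{1/s},\qquad \nu(E)=\iint_EV^2\,t\,dt\,d\sigma .$$

\begin{lemma}\label{piece}
If $\nu(E)<\infty$, the limit
$$f_E=\lim_{\eps\to0}\int_\eps^1w(t)\,\cQ(\chi_ENu)(t,\cdot)\,dt$$
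exists in $L^2(\Sp)$, and $\norm{f_E}_2^2\le C\nu(E)$. The function $f_E$ is orthogonal to $\cP_K$ and vanishes outside $\bigcup_{(t,\xi)\in E}\tB(\xi,t)$.
\end{lemma}

\begin{proof}
The last sentence follows from the properties of $\cQ$. It suffices to prove the bound when $t$ stays away from $0$ on $E$, since it then shows that the truncated integrals form a Cauchy family.

Let $F=\chi_ENu$, let $F_l(t)$ be the component of degree $l$ of $F(t,\cdot)$, and write $\tau=t^2\lambda_l$. Then $|w(t)Q(\lambda_l)|\le C\tau^{K+1}$. By the Cauchy--Schwarz inequality,
$$\norm{\int_0^1wQ(\lambda_l)F_l\,dt}_2^2\le C\int_0^\infty\frac{\tau^{2K+2}}{(1+\tau)^{2K+4}}\frac{dt}{t}\;\int_0^1(1+\tau)^{2K+4}\norm{F_l(t)}_2^2\,t\,dt .$$
The first integral on the right is bounded independently of $l$. Summing over $l$,
$$\norm{f_E}_2^2\le C\int_0^1\norm{(1-t^2\Delta_\sigma)^{K+2}F(t,\cdot)}_2^2\,t\,dt .$$
If $|\zeta-\xi|<t/8$ and $x=e^{-t}\xi$, then $e^{-t}\zeta\in\frac12B_x$. So Leibniz' rule and Lemma \ref{mean} give
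$$\bigl|(1-t^2\Delta_\sigma)^{K+2}F(t,\zeta)\bigr|\le C\avg_{\tB(\zeta,t)}(\one_EV)(t,\cdot).$$
Averaging over caps of radius $t$ is a contraction of $L^2(\Sp)$, and the bound follows.
\end{proof}

\subsection{From the radial $g$-function to atoms}

\begin{proposition}\label{converse}
Let $p<2$, and let $u$ be $\hh$-harmonic with $|u(0)|+\norm{g^N[u]}_p\le1$. Then $u=\PP[f]$ for some $f$ with $\norm{f}_{H^p}\le C$.
\end{proposition}

\begin{proof}
\emph{The weighted estimate.} Let $\phi=(1+g^N[u])^{p/2}$ and $h=\PP[\phi]\ge1$, so that $\norm{h^*}_2\le C\norm{\phi}_2\le C$. Since $g^N[u]^2\le\phi^{a+2}$, polar coordinates give
\begin{equation}\label{w1}
\int_{\B}|Nu|^2\phi^{-a}\,\delta\,dx\le C\int_{\Sp}g^N[u]^2\phi^{-a}\,d\sigma\le C .
\end{equation}
Take $s=2/(1+a)$ in the definition of $V$, so that $\frac s2+\frac{as}2=1$. Apply H\"older's inequality to $|Nu|^s=(|Nu|^2\phi^{-a})^{s/2}\phi^{as/2}$, and then Lemma \ref{major}:
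\begin{equation}\label{w2}
V(x)^2\le(\avg_{B_x}\phi)^a\,\avg_{B_x}\bigl(|Nu|^2\phi^{-a}\bigr)\le Ch(x)^a\avg_{B_x}\bigl(|Nu|^2\phi^{-a}\bigr).
\end{equation}
If $y\in B_x$, then $\delta(x)\simeq\delta(y)$ and $|x-y|<\delta(y)$. So \eqref{w1}, \eqref{w2} and Fubini's theorem yield
\begin{equation}\label{w3}
\int_\Omega h^{-a}\,d\nu\le C .
\end{equation}

As $h^2\le\PP[\phi^2]\le C\delta^{1-n}$, the same two estimates and Lemma \ref{mean} also give
$$|Nu|+\delta|\nabla Nu|\le CV\le C\delta^{-1-(n-1)/p}.$$
In particular $wNu$ is bounded on $\Omega$. Moreover $Nu(0)=0$, so $|\partial_ru(r\zeta)|=|Nu(r\zeta)|/r\le\sup_{B(0,r)}|\nabla Nu|$. Since $|u(0)|\le1$ and $\eta'$ vanishes near $0$, we get $\norm{f_0}_\infty\le C$.

\emph{The decomposition.} We shall find a countable partition of $\Omega$ into sets $E$ such that $\sum f_E$ converges in $H^p(\Sp)$, with norm at most $C$. This is enough. Indeed, let $f=f_0+\sum f_E$. Since $\sum\chi_E=1$, dominated convergence and \eqref{formula} give $\scal{f,Y}=u_Y(0)$ for all $Y$, and Lemma \ref{bdry} gives $u=\PP[f]$.

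For $j\ge0$ let $E_j=\{x\in\Omega:2^j\le h(x)<2^{j+1}\}$ and $O_j=\{h^*\ge2^j\}$. By \eqref{w3} and the bound on $h^*$,
\begin{equation}\label{sums}
\sum_j2^{-ja}\nu(E_j)\le C,\qquad\sum_j4^j\sigma(O_j)\le C .
\end{equation}
If $(t,\xi)\in E_j$, then $\tB(\xi,t)\subset O_j$, because $e^{-t}\xi\in\Gamma(\zeta)$ whenever $|\zeta-\xi|<t$.

Suppose first that $1<p<2$. By Lemma \ref{piece}, $f_{E_j}$ vanishes outside $O_j$, and $W=\sum_j2^{-ja}|f_{E_j}|^2$ has integral at most $C$. By the Cauchy--Schwarz inequality,
$$\Bigl(\sum_j|f_{E_j}|\Bigr)^2\le W\sum_{2^j\le h^*}2^{ja}\le C(h^*)^aW .$$
So $\bigl\|\sum_j|f_{E_j}|\bigr\|_p\le C$ by \eqref{holder}, and the partition $(E_j)$ will do.

Suppose now that $p\le1$. By Vitali's covering lemma, the family of caps $\tB(\xi,t)$, $(t,\xi)\in E_j$, contains disjoint caps $\tB_{j,1},\tB_{j,2},\dots$ such that each member of the family lies in some $5\tB_{j,i}$. Put $(t,\xi)$ in $E_{j,i}$ if $i$ is the first such index. Then $f_{E_{j,i}}$ vanishes outside $5\tB_{j,i}$, and $\sum_i\sigma(\tB_{j,i})\le\sigma(O_j)$. Lemmas \ref{L2atom} and \ref{piece}, H\"older's inequality and \eqref{sums} give
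\begin{align*}
\sum_{j,i}\norm{f_{E_{j,i}}}_{H^p}^p&\le C\sum_{j,i}\nu(E_{j,i})^{p/2}\sigma(\tB_{j,i})^{1-p/2}\\
&\le C\Bigl(\sum_j2^{-ja}\nu(E_j)\Bigr)^{p/2}\Bigl(\sum_j4^j\sigma(O_j)\Bigr)^{1-p/2}\le C .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem A}
The implications $(3)\Rightarrow(1)$, $(4)\Rightarrow(5)$ and $(6)\Rightarrow(7)$ are trivial. In view of Propositions \ref{direct} and \ref{converse}, three routine ones remain.

\smallskip
$(5)\Rightarrow(7)$. The ball $\alpha B_{r\zeta}$ lies in $\cA_\alpha(\zeta)$, and Lemma \ref{mean} gives
$$(1-r^2)|Nu(r\zeta)|^2\le C\int_{\alpha B_{r\zeta}}|Nu(y)|^2\delta(y)^{1-n}\,dy .$$
A point $y$ belongs to $\alpha B_{r\zeta}$ only if $1-r<2\delta(y)$. Integrating in $r$, we obtain $g^N[u]\le CS_\alpha^N[u]$.

\smallskip
$(2)\Rightarrow(1)$. By Lemma \ref{bdry}, $u=\PP[f]$, so for $p>1$ we may use \eqref{HL}. For $p\le1$ it suffices to bound $\int\mm[\PP[b]]^p\,d\sigma$ when $b$ is an atom on a cap $\tB=\tB(\xi_0,\rho)$. Since $|\PP[b]|\le\sigma(\tB)^{-1/p}$, the integral over $2\tB$ is at most $C$. If $\zeta\notin2\tB$ and $\xi\in\tB$, then $|r\zeta-\xi|\ge\frac12|\zeta-\xi|\ge\frac14|\zeta-\xi_0|$. Also $|\nabla_\xi^m\PP(x,\xi)|\le C|x-\xi|^{1-n-k}$ for $m\le k$. Hence \eqref{atom} gives
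$$\mm[\PP[b]](\zeta)\le C\rho^k\sigma(\tB)^{1-\frac1p}|\zeta-\xi_0|^{1-n-k}.$$
As $p(n-1+k)>n-1$, the integral outside $2\tB$ is also at most $C$.

\smallskip
$(1)\Rightarrow(2)$ for $p\ge2$. The functions $u(r\,\cdot)$ are bounded in $L^p$ by $\norm{\mm[u]}_p$. Let $f$ be a weak limit along a sequence $r\to1$. Then $\scal{f,Y}=u_Y(0)$ for all $Y$, so $u=\PP[f]$ by Lemma \ref{bdry}.

\smallskip
Each implication came with the corresponding inequality, and $|u(0)|\le\mm[u]$. The quasi-norms are therefore comparable. \qed

\end{document}
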